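\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\K}{\mathsf K}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\blk}[1]{\langle #1\rangle}

\title{Consistency of the maximum likelihood estimator in misspecified hidden Markov models without minorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
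A family of hidden Markov models is fitted by maximum likelihood to an arbitrary stationary ergodic sequence. Under a tightness condition, we prove that the estimator converges to the maximizers of the limiting log-likelihood. The hidden chain need not be irreducible or recurrent, and the emission densities may vanish. Two optimal statements follow. In the consistency theorem of Douc and Moulines, the probability threshold $2/3$ can be lowered to $1/2$, and no further. For a given hidden kernel, Wald's conditions on the emission densities guarantee consistency if and only if the iterates of the kernel are majorized by finite measures up to superexponentially small errors.
\end{abstract}

\section{Introduction}

A fitted model seldom contains the law of the data, and one would like to know what the maximum likelihood estimator (MLE) then estimates. For independent observations the answer is classical \cite{Wald,Huber}. Suppose that the parameter space is compact, and that the log-density is upper semicontinuous (u.s.c.) in the parameter and has an integrable upper envelope. Then the MLE approaches the maximizers of the expected log-density. We call these hypotheses \emph{Wald's conditions}.

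This paper asks what must be added to them for a hidden Markov model (HMM). Douc and Moulines \cite{DM} add a two-sided local Doeblin condition, a localization condition on a set of observation blocks of probability greater than $2/3$, positivity of the emission densities, and a lower moment bound. These assumptions make the filter forget its initial law. They also force the $r$-step transition laws from all states to be equivalent, for some $r$. This excludes reducible and periodic chains, autoregressions with bounded innovations, and singular dynamics.

We show that consistency does not depend on forgetting. Theorem~\ref{th:main} needs no minorization, positivity or lower moment bound. It applies, for instance, to Feller chains with transition densities as soon as the emission density vanishes at infinity with positive probability. Theorem~\ref{th:half} deduces the theorem of \cite{DM} with the optimal threshold $1/2$, without the lower moment bound, and for every initial law. One might hope that Wald's conditions alone are enough. This is false, even for uniformly ergodic chains, and Theorem~\ref{th:iff} identifies exactly the hidden kernels for which they are enough.

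Section~\ref{s:problem} describes the setting and earlier work. The assumptions and results are in Section~\ref{s:main}, examples are in Section~\ref{s:appl}, and the proofs are in Section~\ref{s:proof}.

\subsection*{Notation}
Kernels act on functions to the right and on measures to the left. We write $a_m^n=(a_m,\dots,a_n)$, and $\KL$ denotes relative entropy. The \emph{excess} of a kernel $L$ over a finite measure $\nu$ is
\[
e(L\mid\nu)=\sup_{x,A}\{L(x,A)-\nu(A)\}.
\]
Integration over level sets gives, for bounded $f\ge0$,
\begin{equation}\label{eq:excess}
Lf\le \nu f+e(L\mid\nu)\sup f .
\end{equation}

\section{Problem statement}\label{s:problem}

Let $\X$ and $\Y$ be Polish spaces and let $\Theta$ be a compact metric space. The model with parameter $\theta$ has a Markov kernel $Q^\theta$ on $\X$ and emission densities $g^\theta(x,\cdot)$ with respect to a $\sigma$-finite measure on $\Y$. Both are jointly Borel in their arguments. The observations $(Y_k)_{k\in\mathbb Z}$ are the coordinates of $\Omega=\Y^{\mathbb Z}$. Their law $\PP$ is invariant and ergodic under the shift $T$, and need not be related to the model. Put
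\[
\LL^\theta\blk{y}(x,\dd x')=g^\theta(x,y)Q^\theta(x,\dd x'),\qquad
\LL^\theta\blk{y_0^{n-1}}=\LL^\theta\blk{y_0}\cdots\LL^\theta\blk{y_{n-1}},
\]
and $\LL^\theta_{k,n}=\LL^\theta\blk{Y_k^{n-1}}$, with $\LL^\theta_{n,n}$ the identity. The likelihood with initial law $\chi$ is $p^\theta_\chi(y_0^{n-1})=\chi\LL^\theta\blk{y_0^{n-1}}\one$, written $p^\theta_x$ when $\chi=\delta_x$. An MLE is any sequence $\hat\theta_{\chi,n}$ such that, almost surely,
\[
n^{-1}\ln p_\chi^{\hat\theta_{\chi,n}}(Y_0^{n-1})\ge \sup_{\theta\in\Theta}n^{-1}\ln p^\theta_\chi(Y_0^{n-1})-o(1).
\]
Suprema of Borel functions over $\theta$ or $x$ are universally measurable, and have universally measurable approximate maximizers \cite[Propositions 7.47 and 7.50]{BS}. We use this without further comment.

For well-specified models, consistency was proved for finite $\X$ by Baum and Petrie \cite{BP} and Leroux \cite{Leroux}, and in great generality by Douc, Moulines, Olsson and van Handel \cite{DMOH}. The last two papers bound the likelihood from above by submultiplicativity, as we shall do. In \cite{DMOH} the lower bound comes from the Shannon--McMillan--Breiman theorem at the true parameter. Under misspecification there is no true parameter, and the lower bound becomes the main difficulty.

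Misspecified models with finitely many hidden states are studied in \cite{MF,Leh,PPS}. For general state spaces, the closest result we know is \cite[Theorem 2]{DM}. Its local Doeblin framework was used again in \cite{DMO,DRS}, and the threshold $2/3$ reappears in \cite{GW}. Its assumptions are as follows.

\begin{enumerate}
\item[(A1)] There are $r\ge1$ and a Borel set $\K\subset\Y^r$ with three properties.
\begin{enumerate}
\item[(i)] $\PP[Y_0^{r-1}\in\K]>2/3$.
\item[(ii)] For each $\eta>0$ there is a Borel set $\C=\C_\eta$ such that, for all $\theta$,
\begin{equation}\label{eq:loc}
\sup_{x\notin\C}p^\theta_x(z)\le\eta\sup_{x\in\X}p^\theta_x(z)<\infty,\qquad z\in\K,
\end{equation}
and, for all $z\in\Y^r$, $x\in\C$ and Borel $A$,
\begin{equation}\label{eq:LD}
\epsilon^-(z)\lambda^\theta\blk z(A)\le
\frac{\LL^\theta\blk z(x,A\cap\C)}{\varphi^\theta\blk z(x)}
\le\epsilon^+(z)\lambda^\theta\blk z(A).
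\end{equation}
Here $\epsilon^\pm$ and $\varphi^\theta\blk z$ are positive functions and $\lambda^\theta\blk z$ is a probability on $\C$, all depending on $\C$, and $\inf_\K\epsilon^-/\epsilon^+>0$.
\item[(iii)] $\E[\ln^-\inf_\theta\inf_{x\in\D}\LL^\theta_{0,r}(x,\D)]<\infty$ for some set $\D$.
\end{enumerate}
\item[(A2)] Each $g^\theta$ is positive, and $\E[\ln^+\sup_{\theta,x}g^\theta(x,Y_0)]<\infty$.
\item[(A3)] There is $n_0$ such that $\theta\mapsto p^\theta_x(Y_0^n)$ is a.s.\ continuous, for each $x$ and each $n\ge n_0$.
\end{enumerate}
The initial law must satisfy $\E[\ln^-\inf_\theta\chi\LL^\theta_{0,u}\one_\D]<\infty$ for $1\le u\le r$. The conclusion is that $n^{-1}\ln p_\chi^\theta(Y_0^{n-1})$ has a limit not depending on $\chi$, and that the MLE converges to the set of maximizers of this limit.

Our lower bound comes from a stationary coupling of the observations with a hidden path, chosen to maximize fit minus relative entropy. The use of the Feller property for an upper bound, and of absolute continuity and a change of measure for a lower bound, goes back to Donsker and Varadhan \cite{DV}. Entropy formulas of this kind in random environments appear in \cite{Sep,RSY}. In misspecified inference, variational problems over joinings were used by McGoff, Mukherjee and Nobel \cite{MMN} for Gibbs measures on mixing shifts of finite type, and by Su and Mukherjee \cite{SM} under large deviation hypotheses. Here we construct an optimal coupling with no mixing or large deviation hypothesis on the hidden chain.

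\section{Assumptions and main results}\label{s:main}

Let $\bar g(y)=1\vee\sup_{\theta,x}g^\theta(x,y)$ and $G_{k,n}=\prod_{i=k}^{n-1}\bar g(Y_i)$.
\begin{enumerate}
\item[(B1)] $b:=\E[\ln\bar g(Y_0)]<\infty$.
\end{enumerate}
Define
\[
N^\theta_{k,n}=\sup_x\LL^\theta_{k,n}(x,\X),\qquad
\bar N^\theta_{k,n}=\inf_{\delta>0}\ \sup_{d(\theta',\theta)<\delta}N^{\theta'}_{k,n}.
\]
Both arrays are stationary, submultiplicative and bounded by $G_{k,n}$. Under (B1), Kingman's theorem \cite[Theorem 10.1]{Walters} gives
\[
\lim_n n^{-1}\ln N^\theta_{0,n}=\lim_n n^{-1}\E[\ln N^\theta_{0,n}]=\inf_n n^{-1}\E[\ln N^\theta_{0,n}]=:\ell(\theta)\in[-\infty,b]
\]
almost surely. Define $\bar\ell(\theta)$ from $\bar N^\theta$ in the same way, and set $\Theta^\star=\arg\max_\Theta\ell$.
\begin{enumerate}
\item[(B2)] $\bar\ell=\ell$ on $\Theta$.
\end{enumerate}
This is a weak form of upper semicontinuity of $\theta\mapsto N^\theta_{0,n}$.

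\begin{defi}
Nonnegative random variables $(\Delta_r)_{r\ge1}$ are \emph{negligible at $\theta$} if $\ell(\theta)=-\infty$ or if, for some $c>0$,
\[
\liminf_{r\to\infty}\PP\big[\Delta_r>e^{r(\ell(\theta)-c)}\big]=0 .
\]
A compact set $\C\subset\X\times\Y$ is \emph{regular at $\theta$} if, restricted to $\C$, the map $(x,y)\mapsto g^\theta(x,y)$ is u.s.c.\ and the map $(x,y)\mapsto Q^\theta(x,\cdot)$ is weakly continuous. We write $\C(y)=\{x:(x,y)\in\C\}$.
\end{defi}

The tightness assumption concerns a single parameter $\theta$.
\begin{enumerate}
\item[(B3)] There are sets $\C_r$, regular at $\theta$, such that $\Delta_r=\sup_x\LL^\theta_{0,r}(x,\X\setminus\C_r(Y_r))$ is negligible at $\theta$.
\end{enumerate}
Proposition~\ref{pr:suff} below gives simple criteria for (B2) and (B3).

Say that a probability $\lambda$ \emph{essentially dominates at $\theta$} if
\[
\Delta'_r=\sup_x\sup_{A:\,\lambda(A)=0}\LL^\theta_{0,r}(x,A)
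\]
is negligible at $\theta$. The inner supremum is the mass of the $\lambda$-singular part, a Borel function of $(\omega,x)$. The basic case is $(Q^\theta)^s(x,\cdot)\ll\lambda$ for some $s$ and all $x$, where $\Delta'_r=0$ for $r\ge s$.

\begin{defi}
$\M(\theta)$ is the set of initial laws $\chi$ that satisfy at least one of the following conditions.
\begin{enumerate}
\item[(I1)] $\lambda\ll\chi$ for some $\lambda$ that essentially dominates at $\theta$.
\item[(I2)] $g^\theta>0$, and $\lim_j\sup\{\lambda(A):\chi(Q^\theta)^j(A)=0\}=0$ for some $\lambda$ that essentially dominates at $\theta$.
\item[(I3)] $\chi$ has full support, and for every $\varepsilon>0$ there are $\delta>0$ and a function $w\ge0$ with $\E[w(Y_0)]\le\varepsilon$ such that the following holds. Two $Q^\theta$-chains $(X_k)$ and $(X'_k)$ started less than $\delta$ apart can be coupled so that, with $\hat g=g^\theta/\bar g$,
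\[
\hat g(X'_k,y)\ge e^{-w(y)}\hat g(X_k,y)^{1+\varepsilon}\qquad\text{for all }k\text{ and }y.
\]
\end{enumerate}
\end{defi}

Finally, let $\J$ be the set of laws $\gamma$ of triples $(\omega,x,x')\in\Omega\times\X\times\X$ such that $\omega$ has law $\PP$, and $(\omega,x)$ and $(T\omega,x')$ have a common law $m_\gamma$. Put
\[
J^\theta(\gamma)=\int\ln g^\theta(x,Y_0(\omega))\,\dd\gamma-\KL(\gamma\mid m_\gamma\otimes Q^\theta),
\]
where $m_\gamma\otimes Q^\theta$ is the measure $m_\gamma(\dd\omega,\dd x)Q^\theta(x,\dd x')$.

\begin{prop}\label{pr:limit}
Assume (B1), and (B3) at $\theta$. Then:
\begin{enumerate}
\item[(i)] $\ell(\theta)=\max_{\gamma\in\J}J^\theta(\gamma)$;
\item[(ii)] for every $\chi\in\M(\theta)$,
\begin{equation}\label{eq:lim}
\lim_n n^{-1}\ln p^\theta_\chi(Y_0^{n-1})=\ell(\theta),\qquad\PP\text{-a.s.}
\end{equation}
\end{enumerate}
\end{prop}

\begin{theorem}\label{th:main}
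Assume (B1) and (B2). Then $\ell$ is u.s.c., so $\Theta^\star$ is nonempty and compact. If (B3) holds at some $\theta^\star\in\Theta^\star$ and $\chi\in\M(\theta^\star)$, then
\begin{equation}\label{eq:cons}
\lim_n d(\hat\theta_{\chi,n},\Theta^\star)=0,\qquad\PP\text{-a.s.}
\end{equation}
\end{theorem}

\begin{prop}\label{pr:suff}
Assume (B1). Let $\K\subset\Y^s$ be a Borel set with $\PP[Y_0^{s-1}\in\K]>0$. Either of the following conditions implies (B2), and (B3) at every $\theta$.
\begin{enumerate}
\item[(T)] The map $(\theta,x)\mapsto Q^\theta(x,\cdot)$ is weakly continuous, and $(\theta,x)\mapsto g^\theta(x,y)$ is u.s.c.\ for each $y$. The family $\{\LL^\theta\blk z(x,\cdot):\theta\in\Theta,\ z\in\K,\ x\in\X\}$ is tight.
\item[(U)] There are finite measures $\nu^\theta\blk z$, Borel in $z$, such that
\[
\lim_{M\to\infty}\sup_\theta e\big(\LL^\theta\blk z\mid M\nu^\theta\blk z\big)=0,\qquad z\in\K .
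\]
Almost surely on $\{Y_0^{s-1}\in\K\}$, the map $\theta\mapsto\nu^\theta\blk{Y_0^{s-1}}\LL^\theta_{s,n}\one$ is u.s.c.\ for all large $n$.
\end{enumerate}
\end{prop}

Condition (U) does not involve the topology of $\X$. It yields the optimal form of the theorem of \cite{DM}.

\begin{theorem}\label{th:half}
Assume (A1)(ii), (A2) and (A3), with $\PP[Y_0^{r-1}\in\K]>1/2$. Then $\ell$ is u.s.c., and \eqref{eq:lim} and \eqref{eq:cons} hold for every $\theta$ and every initial law $\chi$.

If $\PP[Y_0^{r-1}\in\K]=1/2$, then the normalized log-likelihood and the MLE can both fail to converge, even when all the other assumptions of \cite{DM} hold.
\end{theorem}

In particular, $\ell$ is the limiting contrast of \cite{DM} whenever their theorem applies.

We now determine when Wald's conditions are enough. For a Markov kernel $Q$ on $\X$, let
\[
\beta(Q)=\inf_{\nu\text{ finite}}e(Q\mid\nu),\qquad
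\varrho(Q)=\lim_n\beta(Q^n)^{1/n}=\inf_n\beta(Q^n)^{1/n}.
\]
The limit exists because $\beta$ is submultiplicative. Indeed, if $\eta=e(Q\mid\nu)$, then \eqref{eq:excess} gives $e(QQ'\mid\nu Q'+\eta\nu')\le\eta\,e(Q'\mid\nu')$. Wu \cite{Wu} used measures of noncompactness of this kind to study the essential spectral radius.

A \emph{Wald family over $Q$} is any choice of $\Y$, $\PP$, $\Theta$ and $(g^\theta)$, with $Q^\theta\equiv Q$, such that (B1) holds and $\theta\mapsto g^\theta(x,y)$ is u.s.c.\ for all $x$ and $y$.

\begin{theorem}\label{th:iff}
For a Markov kernel $Q$ on $\X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varrho(Q)=0$;
\item[(ii)] there is a probability $\lambda$ such that \eqref{eq:cons} holds for every Wald family over $Q$ and every $\chi\gg\lambda$;
\item[(iii)] there is a probability $\lambda$ such that $n^{-1}\ln p^\theta_\chi(Y_0^{n-1})$ converges a.s.\ in $[-\infty,\infty)$ for every Wald family over $Q$, every $\theta$ and every $\chi\gg\lambda$.
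\end{enumerate}
If $\varrho(Q)>0$, then for every $\lambda$ there are $\chi\gg\lambda$ and a Wald family with $\Theta=\{1,2\}$, bounded positive emission densities and i.i.d.\ observations, for which the MLE a.s.\ takes both values infinitely often.
\end{theorem}

\begin{rem}
Theorem~\ref{th:iff} is exact among conditions on the hidden kernel alone. We do not claim that (B3) is necessary for an individual model. Nor do we claim that the predictive densities converge, as they do in \cite[Proposition 1(i)]{DM}. The formula of Proposition~\ref{pr:limit}(i) replaces that representation of $\ell$.
\end{rem}

\section{Applications}\label{s:appl}

\subsection{Linear state space models}
Let $\X=\mathbb R^d$ and
\[
X_{k+1}=A_\theta X_k+R_\theta U_k,\qquad Y_k=B_\theta X_k+S_\theta V_k .
\]
Assume that the matrices are continuous in $\theta$, that $S_\theta$ is invertible and that $(A_\theta,B_\theta)$ is observable. The noises are independent i.i.d.\ sequences. The law of $U_0$ is arbitrary, and $V_0$ has a bounded u.s.c.\ density vanishing at infinity.

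Since $\bar g$ is bounded, (B1) holds with no moment condition on the data. Observability and compactness give $\max_{i<d}|B_\theta A_\theta^ix|\ge c|x|$ for some $c>0$. For $i\le d$, the quantity $|X_i-A_\theta^iX_0|$ is at most a constant times $\sum_{j<d}|U_j|$. By dominated convergence, $p^\theta_x(z)\to0$ as $|x|\to\infty$, uniformly in $\theta$ and in $z$ in a compact subset of $\Y^d$. For $X_0$ in a ball, the laws of $X_d$ are tight. Hence (T) holds with $s=d$.

If $U_0$ has a density and $(A_\theta,R_\theta)$ is controllable, every $\chi$ with a positive density satisfies (I1). For consistency, controllability is needed at only one point of $\Theta^\star$.

Suppose instead that $V_0$ is Gaussian and $\sup_k\|A_\theta^k\|<\infty$. Then every $\chi$ of full support satisfies (I3). To see this, drive both chains by the same noise and use $|v+v'|^2\le(1+\varepsilon)|v|^2+(1+1/\varepsilon)|v'|^2$. This covers discrete innovations, and also hidden sinusoids, for which $R_\theta=0$.

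\subsection{Finite and countable state models}
If $\X$ is compact, (T) reduces to its continuity requirements. If $\X$ is also countable, every $\chi$ charging all states satisfies (I1). Under (B1), the MLE is then consistent whatever the communication structure of the chain. For finite $\X$, this already follows from the subadditive argument of \cite{Leroux}.

An infinite example is a hidden semi-Markov model on $\{1,\dots,d\}\times(\mathbb N\cup\{\infty\})$. The second coordinate is the time spent in the current regime, and the switching probabilities are jointly continuous in this time and in $\theta$. They may vanish at $\infty$, so the sojourn times may have infinite mean.

\subsection{Nonlinear state space models}
Let $X_{k+1}=\Phi_\theta(X_k,\zeta_k)$ in $\mathbb R^d$, with i.i.d.\ noise and $\Phi$ continuous in $(\theta,x)$. Assume (B1), and let $g$ be u.s.c.\ in $(\theta,x)$. Suppose that
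\[
\PP\Big[\lim_{|x|\to\infty}\sup_\theta g^\theta(x,Y_0)=0\Big]>0 .
\]
By Egorov's theorem, there is a set $\K$ of positive probability on which this convergence is uniform and $\bar g$ is bounded. Thus (T) holds with $s=1$. If an iterate of each $Q^\theta$ has Lebesgue densities, then \eqref{eq:lim} and \eqref{eq:cons} hold for every $\chi$ with a positive density. The transition densities may be unbounded, discontinuous or compactly supported.

Change-point models give a singular, nonparametric example. Let $\X$ be compact and $Q^\theta(x,\cdot)=(1-\alpha)\delta_x+\alpha\nu$. Here $\theta=(\alpha,\nu)$, where $\alpha\in[0,1]$ and $\nu$ ranges over all probabilities on $\X$, with the weak topology. Let $g$ be positive and continuous in $x$, with $\E[\sup_x|\ln g(x,Y_0)|]<\infty$. Then (T) holds. Every $\chi$ of full support satisfies (I3): let the two chains jump together, and take for $w$ a modulus of continuity of $\ln g$.

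\section{Proofs}\label{s:proof}

Assumption (B1) is in force throughout. When $\theta$ is fixed we omit it, and we write $h_{k,n}=\LL_{k,n}\one$.

\subsection{An optimal stationary coupling}

\begin{lem}\label{le:exist}
If $\ell>-\infty$ and (B3) holds, there is $\gamma\in\J$ with $J(\gamma)\ge\ell$.
\end{lem}

\begin{proof}
The numbers $a_n=\E[\ln N_{0,n}]$ are finite, $a_n\ge n\ell$ and $a_n/n\to\ell$.

\emph{Step 1: smoothing laws.} Fix $n$, and choose $X_0=X_0(\omega)$ measurably with $h_{0,n}(X_0)\ge N_{0,n}/2$. Let $\PP_n$ be the law under which $\omega\sim\PP$ and, given $\omega$, the path $X_1^n$ has distribution
\[
h_{0,n}(x_0)^{-1}\prod_{k=0}^{n-1}\LL\blk{Y_k}(x_k,\dd x_{k+1}),\qquad x_0=X_0 .
\]
Put $u_k=\ln h_{k,n}(X_k)$. These variables are a.s.\ finite, and $u_n=0$. For $k<j\le n$, the law of $X_j$ given $(\omega,X_0^k)$ is $\LL_{k,j}(X_k,\dd x')h_{j,n}(x')/h_{k,n}(X_k)$. Therefore
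\begin{equation}\label{eq:exp}
\E_n\big[e^{u_k-u_j}f(X_j)\mid\omega,X_0^k\big]\le\LL_{k,j}f(X_k)
\end{equation}
for every $f\ge0$, which may also depend on $(\omega,X_k)$.

Each $u_k$ is integrable. Indeed, $u_k\le\ln G_{k,n}$ and $u_0$ is integrable, while \eqref{eq:exp} gives
\[
\E_n(u_k-u_{k+1})^+\le\E_n\big[\ln\bar g(Y_k)+e^{u_k-u_{k+1}}/\bar g(Y_k)\big]\le b+1 .
\]
When $\ln f$ is bounded, Jensen's inequality now turns \eqref{eq:exp} into
\begin{equation}\label{eq:key}
\E_n[u_k-u_j+\ln f(X_j)]\le\E_n[\ln\LL_{k,j}f(X_k)].
\end{equation}
Taking $f=1$, we obtain $n\ell-\ln2-kb\le\E_nu_k\le(n-k)b$. For $n\ge2r$, telescoping gives
\begin{equation}\label{eq:tele}
\sum_{k=0}^{n-r}\E_n[u_k-u_{k+r}]\ge r(n\ell-\ln2)-2r^2b .
\end{equation}
Let $\gamma_n$ be the average over $0\le k<n$ of the laws of $(T^k\omega,X_k,X_{k+1})$ under $\PP_n$.

\emph{Step 2: tightness.} Recall that $r^{-1}\ln N_{0,r}\to\ell$. By (B3), there is therefore $c>0$ such that the events $H_r=\{\Delta_r\le e^{-cr}N_{0,r}\}$ satisfy $\liminf_r\PP[H_r^c]=0$. Let $f(x')=e^{cr}$ if $T^k\omega\in H_r$ and $x'\notin\C_r(Y_{k+r})$, and let $f(x')=1$ otherwise. Then $\LL_{k,k+r}f\le2N_{k,k+r}$, so \eqref{eq:key} gives
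\[
\E_n[u_k-u_{k+r}]+cr\big(\PP_n[(X_{k+r},Y_{k+r})\notin\C_r]-\PP[H_r^c]\big)\le\ln2+a_r .
\]
Summing over $k$ and using \eqref{eq:tele}, we get
\begin{equation}\label{eq:tight}
\limsup_n\gamma_n[(x,Y_0)\notin\C_r]\le\delta_r:=\PP[H_r^c]+\frac{\ln2+a_r-r\ell}{cr},\qquad\inf_r\delta_r=0 .
\end{equation}
Thus the $x$-marginals of $(\gamma_n)$ are tight. The $\omega$-marginal of $\gamma_n$ is $\PP$, and the laws of $(\omega,x)$ and $(T\omega,x')$ differ by at most $1/n$ on every set. Hence $(\gamma_n)$ is tight. Since $T$ is continuous, a subsequence converges weakly to some $\gamma\in\J$.

\emph{Step 3: passage to the limit.} Let $\psi$ be a Borel function with $|\psi|\le B$, whose restriction to each closed set $\{(x,Y_0)\in\C_r\}$ is u.s.c. Replacing $\psi$ by $-B$ outside that set gives an u.s.c.\ minorant of $\psi$. The portmanteau theorem and \eqref{eq:tight} then give $\limsup\gamma_n\psi\le\gamma\psi+2B\delta_r$ along the subsequence. Hence
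\begin{equation}\label{eq:port}
\limsup\gamma_n\psi\le\gamma\psi .
\end{equation}
Let $\phi$ be bounded and continuous on $\Omega\times\X\times\X$, and put $Qe^\phi(\omega,x)=\int Q(x,\dd x')e^{\phi(\omega,x,x')}$. Apply \eqref{eq:key} with $j=k+1$ and $f=e^{\phi(T^k\omega,X_k,\cdot)}$, and average over $k$:
\[
\ell-n^{-1}\ln2\le\int\big[\ln g(x,Y_0)+\ln Qe^\phi-\phi\big]\dd\gamma_n .
\]
Truncating $\ln g$ to $[-M,M]$ lowers the right-hand side by at most $\E(\ln\bar g(Y_0)-M)^+$. By regularity of the sets $\C_r$, \eqref{eq:port} applies to the truncated integrand. Let $n\to\infty$ along the subsequence, and then $M\to\infty$. With Jensen's inequality, this gives
\[
\gamma\phi-\ln\big[(m_\gamma\otimes Q)e^\phi\big]\le\int[\phi-\ln Qe^\phi]\,\dd\gamma\le\int\ln g(x,Y_0)\,\dd\gamma-\ell .
\]
By the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, the supremum of the left-hand side over bounded continuous $\phi$ is $\KL(\gamma\mid m_\gamma\otimes Q)$. Thus $J(\gamma)\ge\ell$.
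\end{proof}

\subsection{Proofs of Proposition~\ref{pr:limit} and Theorem~\ref{th:main}}

\begin{proof}[Proof of Proposition~\ref{pr:limit}]
\emph{Proof of (i).} Let $\gamma\in\J$ satisfy $J(\gamma)>-\infty$, and let $q$ be its density with respect to $m_\gamma\otimes Q$. Then $\ln q$ and $\ln g$ are $\gamma$-integrable. After changing $q$ on a null set, each $q(\omega,x,x')Q(x,\dd x')$ is a probability.

Draw $(\omega,X_0)$ from $m_\gamma$, and then draw $X_{k+1}$ from $q(T^k\omega,X_k,x')Q(X_k,\dd x')$ for $k=0,1,\dots$. We keep the symbols $\PP$ and $\E$ on this extended space. The sequence $(T^k\omega,X_k,X_{k+1})$ is stationary with marginal $\gamma$. Put
\[
W_n=\prod_{k=0}^{n-1}\frac{g(X_k,Y_k)}{q(T^k\omega,X_k,X_{k+1})}.
\]
By Birkhoff's theorem, $n^{-1}\ln W_n$ converges a.s.\ to a variable $\xi$ with $\E\xi=J(\gamma)$. Cancelling the densities $q$ gives
\begin{equation}\label{eq:change}
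\E[W_nf(X_n)\mid\omega,X_0]\le\LL_{0,n}f(X_0)
\end{equation}
for every $f\ge0$, which may depend on $\omega$. In particular, $\PP[W_n>n^2h_{0,n}(X_0)]\le n^{-2}$. The Borel--Cantelli lemma yields
\begin{equation}\label{eq:squeeze}
\xi\le\liminf_n n^{-1}\ln h_{0,n}(X_0)\le\limsup_n n^{-1}\ln h_{0,n}(X_0)\le\ell\qquad\text{a.s.}
\end{equation}
Hence $J(\gamma)\le\ell$. Together with Lemma~\ref{le:exist}, this proves (i).

\emph{Proof of (ii).} Since $p_\chi(Y_0^{n-1})\le N_{0,n}$, we may assume $\ell>-\infty$, and only the lower bound is needed. Take $\gamma$ optimal in the construction above. Then $\E\xi=\ell$, so \eqref{eq:squeeze} forces $\xi=\ell$ a.s. Let
\[
F(\omega)=\{x:\ \lim_n n^{-1}\ln h_{0,n}(x)=\ell\}.
\]
This set has a Borel graph. By \eqref{eq:squeeze} and stationarity, $X_k\in F(T^k\omega)$ a.s.\ for every $k$.

Suppose that $\lambda$ essentially dominates, with constant $c$. We claim that the event $H=\{\lambda(F(\omega))=0\}$ is null. On $\{T^r\omega\in H\}$, inequality \eqref{eq:change} with $f=\one_{F(T^r\omega)}$ gives $\E[W_r\mid\omega,X_0]\le\Delta'_r$. By stationarity and Markov's inequality,
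\[
\PP[H]\le\PP[\Delta'_r>e^{r(\ell-c)}]+\PP[W_r<e^{r(\ell-c/2)}]+e^{-cr/2}.
\]
The right-hand side tends to zero along a subsequence, which proves the claim.

Under (I1), it follows that $\chi(F(\omega))>0$ a.s. Fatou's lemma then gives $e^{-n(\ell-\varepsilon)}\chi h_{0,n}\to\infty$ for every $\varepsilon>0$, as required.

Under (I2), choose $\delta>0$ with $\PP[\lambda(F(\omega))>\delta]>0$. By ergodicity, a.s.\ $\lambda(F(T^j\omega))>\delta$ for infinitely many $j$. For a large such $j$, the measure $\chi Q^j$ charges $F(T^j\omega)$. So does $\chi\LL_{0,j}$, because $g>0$. Now apply Fatou's lemma to $\chi h_{0,n}=\chi\LL_{0,j}h_{j,n}$.

Under (I3), pick $x\in F(\omega)$, a set which is a.s.\ nonempty. For $x'$ within $\delta$ of $x$, the coupling and Jensen's inequality give
\[
\frac{h_{0,n}(x')}{G_{0,n}}\ge e^{-\sum_{k<n}w(Y_k)}\Big(\frac{h_{0,n}(x)}{G_{0,n}}\Big)^{1+\varepsilon}.
\]
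Since $\chi$ charges this ball, $\liminf_n n^{-1}\ln\chi h_{0,n}\ge b-\varepsilon+(1+\varepsilon)(\ell-b)$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For an open ball $U\subset\Theta$, Kingman's theorem gives, a.s.,
\[
\lim_n n^{-1}\ln\sup_{\theta\in U}N^\theta_{0,n}=\ell_U:=\inf_n n^{-1}\E\Big[\ln\sup_{\theta\in U}N^\theta_{0,n}\Big].
\]
Let $U$ shrink to its centre $\theta$. Exchanging the two infima and using monotone convergence, we get $\ell_U\downarrow\bar\ell(\theta)=\ell(\theta)$. Since $\ell\le\ell_U$ on $U$, the function $\ell$ is u.s.c.

Fix $\delta>0$. The compact set $\Xi=\{\theta:d(\theta,\Theta^\star)\ge\delta\}$, if nonempty, is covered by finitely many balls $U$ with $\ell_U<\ell(\theta^\star)$. By Proposition~\ref{pr:limit}, a.s.,
\[
\limsup_n\sup_{\theta\in\Xi}n^{-1}\ln p^\theta_\chi(Y_0^{n-1})<\ell(\theta^\star)=\lim_n n^{-1}\ln p^{\theta^\star}_\chi(Y_0^{n-1}).
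\]
Thus $\hat\theta_{\chi,n}\notin\Xi$ for all large $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:suff}}

Fix $\theta$. We need two lemmas.

\begin{lem}\label{le:lusin}
If $e(\LL_{0,r}\mid\nu_r)$ is negligible for some finite random measures $\nu_r$, then (B3) holds.
\end{lem}

\begin{proof}
Apply Lusin's theorem to the Borel map $(x,y)\mapsto(g(x,y),Q(x,\cdot))$ and the finite measure $\E[(1+\nu_r(\X))^{-1}\nu_r\otimes\delta_{Y_r}]$ on $\X\times\Y$. It gives regular sets whose complements have arbitrarily small measure. We can therefore choose a regular $\C_r$ with
\[
\PP\big[\nu_r(\X\setminus\C_r(Y_r))>e^{-r^2}\big]\le1/r .
\]
Since $\Delta_r\le e(\LL_{0,r}\mid\nu_r)+\nu_r(\X\setminus\C_r(Y_r))$, the sequence $(\Delta_r)$ is negligible.
\end{proof}

\begin{lem}\label{le:ratio}
Suppose that $\bar\ell>\ell$ at $\theta$. For every $s\ge1$, we have $N_{s,n}/\bar N_{s,n}\to0$ a.s., and the variable $\Lambda_s=\limsup_n\bar N_{0,n}/\bar N_{s,n}$ satisfies $\E[\ln\Lambda_s]\ge s\bar\ell>-\infty$.
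\end{lem}

\begin{proof}
The first assertion follows by comparing exponential rates. The numbers $\bar a_n=\E[\ln\bar N_{0,n}]$ are finite and $\bar a_n/n\to\bar\ell$. Hence $\limsup_n(\bar a_n-\bar a_{n-s})\ge s\bar\ell$. Now $\bar a_n-\bar a_{n-s}=\E[\ln(\bar N_{0,n}/\bar N_{s,n})]$, and this ratio is at most $G_{0,s}$. The reverse Fatou lemma gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:suff}]
\emph{Verification of (B2).} We claim that, a.s.\ on $\{Y_0^{s-1}\in\K\}$, for every $\eta>0$ there is a finite $M'$ such that
\begin{equation}\label{eq:LY}
\bar N_{0,n}\le M'N_{s,n}+\eta\bar N_{s,n}\qquad\text{for all large }n.
\end{equation}
If $\bar\ell>\ell$, this would give $\Lambda_s=0$ with positive probability, contradicting Lemma~\ref{le:ratio}.

Under (U), for $M$ large and all $\theta'$, \eqref{eq:excess} gives
\[
N^{\theta'}_{0,n}\le M\nu^{\theta'}\blk{Y_0^{s-1}}h^{\theta'}_{s,n}+\eta N^{\theta'}_{s,n}.
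\]
Letting $\theta'\to\theta$ proves \eqref{eq:LY}, with $M'=M\nu^\theta\blk{Y_0^{s-1}}(\X)$.

Under (T), there is a compact set $D\subset\X$ such that, for all $\theta'$,
\[
N^{\theta'}_{0,n}\le G_{0,s}\sup_Dh^{\theta'}_{s,n}+\eta N^{\theta'}_{s,n}.
\]
Backward induction on $k$ and the portmanteau theorem show that $(\theta',x)\mapsto h^{\theta'}_{k,n}(x)$ is u.s.c. Its supremum over $D$ is therefore u.s.c.\ in $\theta'$. This proves \eqref{eq:LY}, with $M'=G_{0,s}$.

\emph{Verification of (B3).} Let $\tau$ be the first $k\ge0$ with $Y_k^{k+s-1}\in\K$, and put $Z=Y_\tau^{\tau+s-1}$. By ergodicity, $\PP[\tau\le r-s]\to1$.

Under (U), let $\nu_r=M_rG_{0,\tau}\,\nu\blk Z\LL_{\tau+s,r}$ on $\{\tau\le r-s\}$, and $\nu_r=0$ otherwise. On that event, \eqref{eq:excess} gives
\[
e(\LL_{0,r}\mid\nu_r)\le G_{0,r}\,e\big(\LL\blk Z\mid M_r\nu\blk Z\big).
\]
Choose the constant $M_r$ so that the right-hand side exceeds $e^{-r^2}$ with probability at most $1/r$. Then Lemma~\ref{le:lusin} applies.

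Under (T), choose $\eta>0$ with $\PP[2\eta G_{0,r}>e^{-r^2}]\le1/r$. Take a compact $D$ with $\LL\blk z(x,D^c)\le\eta$ for all $x$ and all $z\in\K$. By weak continuity and Prokhorov's theorem, there is a compact $D'$ with $Q^j(x,\X\setminus D')\le\eta$ for $x\in D$ and $0\le j\le r$. Split the paths according to whether they are in $D$ at time $\tau+s$. This gives
\[
\sup_x\LL_{0,r}(x,\X\setminus D')\le2\eta G_{0,r}\qquad\text{on }\{\tau\le r-s\}.
\]
Let $(O_i)$ be a countable base of $\X$, and put $g_i(y)=\sup_{x\in O_i}g(x,y)$. Lusin's theorem gives a compact $B\subset\Y$, with $\PP[Y_0\notin B]\le1/r$, on which all the $g_i$ are continuous. Since $g(x,y)=\inf\{g_i(y):x\in O_i\}$, the function $g$ is u.s.c.\ on $\X\times B$. (This is the usual Scorza-Dragoni argument.) Thus $\C_r=D'\times B$ is regular, and $\PP[\Delta_r>e^{-r^2}]\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:half}}

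\emph{Sufficiency.} Let $\C=\C_\eta$ and $\kappa=\inf_\K\epsilon^-/\epsilon^+$. For $x,x'\in\C$ and $z\in\K$, \eqref{eq:LD} implies
\begin{equation}\label{eq:cross}
\LL^\theta\blk z(x,A\cap\C)\,\LL^\theta\blk z(x',\C)\le\kappa^{-2}\,\LL^\theta\blk z(x',A\cap\C)\,\LL^\theta\blk z(x,\C).
\end{equation}

We first check (U). Fix $x_0\in\X$ and put $s=\max(2r,n_0+1)$. Two consecutive $r$-blocks both lie in $\K$ with probability at least $2\PP[Y_0^{r-1}\in\K]-1>0$. By (A2), (A3) and compactness of $\Theta$, there is thus a Borel set $\K'\subset\Y^s$ of positive probability with the following property. Each $v=y_0^{s-1}\in\K'$ has its first two $r$-blocks $z,z'$ in $\K$, and
\[
G:=\prod_{i<s}\bar g(y_i)<\infty,\qquad\pi:=\inf_\theta p^\theta_{x_0}(v)>0 .
\]
Fix such a $v$, and let $\eta<\pi/(2G)$. By \eqref{eq:loc} for $z$, we have $p^\theta_x(v)\le\eta G$ for $x\notin\C$. In particular, $x_0\in\C$. By \eqref{eq:loc} for $z'$, the paths that are outside $\C$ at time $r$ contribute at most $\eta G$ to any $p^\theta_x(v)$. Hence $\LL^\theta\blk z(x_0,\C)\ge\pi/(2G)$. Now \eqref{eq:cross} gives
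\[
\LL^\theta\blk z(x,\cdot\cap\C)\le M\LL^\theta\blk z(x_0,\cdot),\qquad x\in\C,\quad M=2G^2/(\kappa^2\pi).
\]
With $\nu^\theta\blk v=\LL^\theta\blk v(x_0,\cdot)$, these bounds give $e(\LL^\theta\blk v\mid M\nu^\theta\blk v)\le\eta G$ for all $\theta$. Moreover, $\nu^\theta\blk{Y_0^{s-1}}\LL^\theta_{s,n}\one=p^\theta_{x_0}(Y_0^{n-1})$ is a.s.\ continuous in $\theta$. Thus (U) holds on $\K'$.

Next we check (I2). Fix $\theta$ and $z\in\K$. Since $g>0$, the measures $\LL\blk z(x,\cdot)$ and $Q^r(x,\cdot)$ are equivalent. Also, by \eqref{eq:loc}, each point belongs to $\C_\eta$ for all small $\eta$. If $Q^r(x',A)=0$, the left-hand side of \eqref{eq:cross} therefore vanishes for all small $\eta$. Letting $\eta\to0$ gives $Q^r(x,A)=0$. So all the laws $Q^r(x,\cdot)$ are equivalent to $\lambda=Q^r(x_0,\cdot)$, and so is $\chi Q^j$ for every $\chi$ and $j\ge r$. Thus every $\chi$ satisfies (I2). Propositions~\ref{pr:limit} and~\ref{pr:suff} and Theorem~\ref{th:main} now give the first assertion.

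\medskip
\emph{Failure at $1/2$.} Let $\Y=\{0,1\}$, and let the observations alternate, with $Y_0$ uniform. Take $r=1$, $\K=\{0\}$ and $\Theta=\{1,2\}$. The state space consists of a point $o$ and of ladders $\{(k,j):0\le j<l_k\}$, where $l_k=4\cdot k!$ and $k\ge1$. Both parameters use the emission probabilities
\[
g(o,y)=\tfrac12,\qquad
g((k,j),y)=\begin{cases}k/(k+1),&y\equiv j\pmod 2,\\ 1/(k+1),&\text{otherwise.}\end{cases}
\]
Let $\sigma(k,j)=(k,j+1)$ for $j<l_k-1$, and let $\sigma$ send all other states to $o$. Let $\lambda$ and $\chi$ spread masses $2^{-k-l_k}$ and $2^{-l_k/2}$, respectively, uniformly over ladder $k$. Their remaining mass is put at $o$. With $t=1/100$, define
\[
Q^1(x,\cdot)=(1-t)\delta_{\sigma(x)}+t\lambda .
\]
Write $v_0=(2,0)$ and $v_1=(2,1)$. Define $Q^2(v_0,\cdot)=(1-t)\delta_{v_1}+t\delta_{v_0}$, and $Q^2(x,\cdot)=(1-t)\delta_{v_0}+t\delta_{v_1}$ for $x\ne v_0$.

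For $m\ge2$, let $\C=\{o\}\cup\{(k,j):j\text{ is even or }k\le m\}$. Then \eqref{eq:loc} holds with $\eta=1/(m+2)$. The set $\sigma(\C)\cap\C$ is finite. So, for $x\in\C$, the measure $Q^1(x,\cdot\cap\C)$ lies between two fixed positive multiples of $\lambda(\cdot\cap\C)$. The same is true of $Q^2$ and $\delta_{v_0}+\delta_{v_1}$. This gives \eqref{eq:LD}, with $\varphi^\theta\blk y=g(\cdot,y)$ and constant $\epsilon^\pm$. Assumptions (A2) and (A3) are immediate. Assumption (A1)(iii) and the condition on $\chi$ hold with $\D=\{v_0\}$.

Write $p^\theta_n=p^\theta_\chi(Y_0^{n-1})$. Under $Q^2$ the chain is in $\{v_0,v_1\}$ from time $1$ on, and it can follow the path $(v_{Y_k})$. Hence
\[
\chi(v_0)\,0.66^n\le p^2_n\le(2/3)^{n-1}.
\]
Under $Q^1$, for $n=l_k-1$, the path that climbs from $(k,Y_0)$ gives
\[
p^1_n\ge l_k^{-1}2^{-l_k/2}\big(0.99\,k/(k+1)\big)^n=\big(0.99/\sqrt2+o(1)\big)^n,\qquad 0.99/\sqrt2>0.7 .
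\]
For an upper bound, let $V=2^{l_k}$ on ladder $k$ and $V(o)=1$, so that $\lambda V\le2$. Along a $\sigma$-orbit segment starting at $x$, the product of the factors $2g$ is at most $V(x)$. Conditioning on the times at which the chain is redrawn from $\lambda$, we get
\[
2^np^1_n\le\chi(V\wedge2^n)(1+t)^n .
\]
For $n=l_{k+1}/4$, we have $\chi(V\wedge2^n)\le2+k2^{l_k/2}=e^{o(n)}$. So $p^1_n\le(0.505+o(1))^n$ along this sequence.

Thus $n^{-1}\ln p^1_n$ has no limit. The MLE eventually equals $1$ along the first sequence and $2$ along the second.\qed

\subsection{Proof of Theorem~\ref{th:iff}}

\emph{Sufficiency.} Assume $\varrho(Q)=0$. Choose finite measures $\nu_r$ such that $\eta_r=e(Q^r\mid\nu_r)$ satisfies $\eta_r^{1/r}\to0$, and a probability $\lambda$ dominating all of them. In any Wald family, $\LL^\theta_{0,r}\le G_{0,r}Q^r$. Hence
\[
e(\LL^\theta_{0,r}\mid G_{0,r}\nu_r)\le G_{0,r}\eta_r ,
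\]
which is negligible at every $\theta$. So $\lambda$ essentially dominates at every $\theta$, and Lemma~\ref{le:lusin} gives (B3).

By the reverse Fatou lemma, $\theta\mapsto\nu_sh^\theta_{s,n}$ is a.s.\ u.s.c. Therefore \eqref{eq:excess} gives
\[
\bar N^\theta_{0,n}\le G_{0,s}\big(\nu_s(\X)N^\theta_{s,n}+\eta_s\bar N^\theta_{s,n}\big).
\]
If $\bar\ell(\theta)>\ell(\theta)$, Lemma~\ref{le:ratio} would yield $-\infty<\bar\ell(\theta)\le b+s^{-1}\ln\eta_s$ for all $s$, which is impossible. Thus (B2) holds. Theorem~\ref{th:main} and Proposition~\ref{pr:limit} give (ii) and (iii).

\medskip
\emph{Necessity.} Assume $\rho=\varrho(Q)>0$, and let $P_x$ be the law of the $Q$-chain started at $x$.

\begin{lem}\label{le:trap}
For every finite measure $\alpha$, all integers $m,n\ge1$ and every $\delta>0$, there are a point $x$ and a Borel set $S$ such that
\[
\max_{0\le k\le m}\alpha Q^k(S)\le\delta,\qquad P_x[X_0,\dots,X_n\in S]\ge\rho^n/2 .
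\]
\end{lem}

\begin{proof}
Let $\nu=M\sum_{k=0}^{m+n}\alpha Q^k$. Since $\beta(Q^n)\ge\rho^n$, there are $x$ and $A$ with $Q^n(x,A)-\nu(A)\ge3\rho^n/4$. In particular, $\alpha Q^k(A)\le1/M$ for $k\le m+n$. Put $\varepsilon=\rho^n/(4n+4)$ and
\[
S=\{x':\max_{0\le i\le n}Q^i(x',A)\ge\varepsilon\}.
\]
For $k\le m$, Markov's inequality gives $\alpha Q^k(S)\le(n+1)/(M\varepsilon)$, which is at most $\delta$ for large $M$. For $k\le n$, the Markov property gives $P_x[X_k\notin S,\ X_n\in A]\le\varepsilon$. Subtracting these $n+1$ terms from $Q^n(x,A)$ proves the second bound.
\end{proof}

Fix $\lambda$. For $j=1,2,\dots$ in turn, let $x_j$ and $S_j$ be given by Lemma~\ref{le:trap} with
\[
\alpha=\lambda+\sum_{i<j}\delta_{x_i},\qquad m=4^j,\qquad n=j,\qquad\delta=2^{-j}\exp(-16^j).
\]
Let $\Y=\{0,1,2,\dots\}$, with reference masses $\mu(0)=1$ and $\mu(y)=2^{-y-1}$ for $y\ge1$. For $y\ge1$, put $U_y=\bigcup_{j\ge y}S_j$ and
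\[
g^1(x,y)=\one_{U_y}(x)\vee\exp(-16^y),\qquad g^2(x,y)=\rho/4 .
\]
Define $g^\theta(x,0)\in[1/2,1]$ so that $g^\theta(x,\cdot)$ is a probability density. Let the $Y_k$ be i.i.d., with $\PP[Y_0=y]=2^{-y}$ for $y\ge1$. This is a Wald family over $Q$.

Write $Y^*_n=\max_{0\le k<n}Y_k$. We have $\PP[Y^*_n>n]\le n2^{-n}$ and $\PP[4^{Y^*_n}<n]\le e^{-\sqrt n}$. So, a.s., $Y^*_n\le n\le4^{Y^*_n}$ for all large $n$, and we consider only such $n$.

Choose $k<n$ with $Y_k=Y^*_n=y$. Let $\alpha$ be $\lambda$, or $\delta_{x_i}$ with $i<y$. Since $g^1\le1$ and $k\le4^j$ for all $j\ge y$,
\begin{equation}\label{eq:kill}
p^1_\alpha(Y_0^{n-1})\le\alpha Q^k(U_y)+\exp(-16^y)\le2\exp(-16^y)\le2e^{-n^2}.
\end{equation}
Now set $j_1=2$, $t_i=4^{j_i+1}$ and $j_{i+1}=t_i^2$, and take
\[
\chi=\Big(1-\sum_i2^{-j_i}\Big)\lambda+\sum_i2^{-j_i}\delta_{x_{j_i}} .
\]
Then $\chi\gg\lambda$. For $n=t_i$ we have $Y^*_n>j_i$, so \eqref{eq:kill} gives
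\[
p^1_\chi(Y_0^{n-1})\le2e^{-n^2}+\sum_{i'>i}2^{-j_{i'}}\le4\cdot2^{-n^2}.
\]
For $n=j_i$ we have $S_n\subset U_{Y_k}$ for all $k<n$, so
\[
p^1_\chi(Y_0^{n-1})\ge\tfrac12(\rho/2)^n .
\]
Thus (iii) fails. Since $p^2_\chi(Y_0^{n-1})=(\rho/4)^n$, the MLE eventually equals $2$ along $(t_i)$ and $1$ along $(j_i)$. Finally, $\ell(1)\ge\ln(\rho/2)>\ell(2)$. So $\Theta^\star=\{1\}$, and (ii) fails.\qed

\begin{rem}
In the example for Theorem~\ref{th:half}, (B1), (B2) and (I1) hold and both chains are uniformly ergodic. So (B3) cannot be omitted from Theorem~\ref{th:main}.

Nor can the condition $\chi\in\M(\theta^\star)$ be replaced by full support. On $\X=\{0,1\}^{\mathbb N}$, let the chain apply the shift with probability $0.9$, and otherwise jump to $(0,0,\dots)$. Take $\Y=\{0,1\}$, $Y_k\equiv1$, $g^1(x,1)=1/4+x_0/2$ and $g^2\equiv1/2$. Then (T) holds. Let $\chi$ be the product of Bernoulli$(s_k)$ laws, where $s_k\in\{1/4,3/4\}$ takes each value on a set of upper density one. With $\Pi_n=\prod_{k<n}(1/4+s_k/2)$, we have $0.9^n\Pi_n\le p^1_\chi(Y_0^{n-1})\le\Pi_n$. Since $3/8<1/2<0.9\cdot5/8$, the MLE takes both values infinitely often.
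\end{rem}

\end{document}
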